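# The nondegeneracy conjecture for super Kac–Moody 2-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the nondegeneracy conjecture of Brundan and Ellis: in every super Kac–Moody 2-category, dotted reduced matchings form bases of the 2-morphism spaces over the algebra of bubbles. We deduce that these 2-categories categorify the covering quantum groups. The proof realizes leftward caps as residue traces on quiver Hecke superalgebras.

## 1. Introduction

In a linear monoidal category given by generators and relations, it is usually easy to find diagrams that span the morphism spaces, and hard to prove them independent. Alleaume [Al] introduced a rewriting theory for this problem and applied it to the affine oriented Brauer category, whose basis was known from [BCNR]. Central targets of later work have been the Kac–Moody 2-categories of Khovanov–Lauda and Rouquier [KL, Ro], and their super versions $\mathfrak U(\mathfrak g)$, defined by Brundan and Ellis [BE].

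**Previous results.**

- In the purely even case, Khovanov and Lauda proved the basis theorem for $\mathfrak{sl}_n$. Webster [We] proved it for symmetrizable Cartan data with homogeneous parameters. Dupont [Du] gave a rewriting approach in simply-laced type.
- In the super case, Brundan and Ellis constructed a spanning set and conjectured that it is a basis. The case of a single odd vertex was treated by Dupont, Ebert and Lauda [DEL] using rewriting, and by Brundan and Kleshchev [BK, Theorem 13.5] using odd Grassmannian bimodules.
- Barbier and Schelstraete [BS] recently gave a rewriting criterion for categories of affine Brauer type. They record the Brundan–Ellis conjecture as open outside rank one.

We prove the conjecture in full. The notation is recalled in §2.

**Theorem A.** *Let $\mathfrak U(\mathfrak g)$ be any Kac–Moody 2-supercategory in the sense of [BE, Definition 1.5]. For every weight $\lambda$ and all words $a,b$ of the same weight, $\operatorname{Hom}(a1_\lambda,b1_\lambda)$ is a free right $\mathrm{SYM}$-module, with basis the dotted reduced matchings.*

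The Cartan matrix need not be symmetrizable, the parameters need not be homogeneous, and the ground ring need not be a field. In the even case this gives a new proof of nondegeneracy that uses no cyclotomic quotients.

Now suppose that the ground ring is a field, the Cartan matrix is symmetrizable and the parameters are homogeneous. Brundan and Ellis construct a surjection $\gamma$ from the integral form of the covering quantum group $\dot U_{q,\pi}(\mathfrak g)$ onto the Grothendieck ring of the graded Karoubi envelope of $\mathfrak U(\mathfrak g)$. Their decategorification conjecture is the following statement.

**Theorem B.** *The map $\gamma$ is an isomorphism.*

For "bar-consistent" Cartan data, [BE] derives this from nondegeneracy. Our proof does not need that hypothesis.

**Method.** The 2-category $\mathfrak U(\mathfrak g)$ is obtained by inverting certain maps in a simpler category $\mathcal B$, which acts on modules over quiver Hecke superalgebras. The maps are not invertible in that action. We construct further natural transformations $F_iE_i\to 1$ by taking residues at infinity. These generate spaces $M(w)$ of natural transformations $w\to1$. We straighten diagrams in $M$ and show that the required maps are invertible on $M$. Thus $M$ is a module for $\mathfrak U(\mathfrak g)$, and it detects linear independence.

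The presentation by inversion is due to Rouquier [Ro]. We also borrow the intertwiners of [KKT] and the generating series for bubbles used in [BSW]. Our traces are analogues of those on cyclotomic quotients in [Ka].

## 2. Definitions and quoted results

Let $I$ be a set with a parity function $i\mapsto|i|$. Let $(-d_{ij})$ be a generalized Cartan matrix such that $d_{ij}$ is even whenever $i$ is odd. For a weight $\lambda$, write $\lambda_i=\langle h_i,\lambda\rangle$. If some $i$ is odd, assume that $2$ is invertible in the ground ring $\Bbbk$. Brundan and Ellis allow $\Bbbk$ to be supercommutative. Their parameters are even, so by base change we may assume that $\Bbbk$ is purely even.

Horizontal composition is written by juxtaposition or $\otimes$, and obeys the super interchange law. Vertical composition is written $\circ$, or as multiplication inside an algebra.

The monoidal supercategory $\mathcal H$ is generated by objects $E_i$, dots $x:E_i\to E_i$ of parity $|i|$, and crossings $\tau:E_iE_j\to E_jE_i$ of parity $|i||j|$. Put $y=x$ on even strands and $y=x^2$ on odd strands. Numbering strands from the left, the relations on $E_iE_j$ are

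$$\tau x_1-(-1)^{|i||j|}x_2\tau=x_1\tau-(-1)^{|i||j|}\tau x_2=\delta_{ij},\qquad \tau^2=Q_{ij}(y_1,y_2). \tag{1}$$

Here $Q_{ii}=0$. For $i\ne j$, the polynomial $Q_{ij}$ of [BE] is a unit times $x_1^{d_{ij}}$, plus terms of lower degree in $x_1$. One further relation expresses $\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2$ as a polynomial in the dots. We will not need its formula.

Let $\mathcal B$ be obtained from $\mathcal H$ by adjoining right duals $F_i$, with even unit $\eta:1\to F_iE_i$ and counit $\varepsilon:E_iF_i\to1$. Its objects are *words* in the $E_i$ and $F_i$. Write $f^*$ for the mate of a morphism $f$ of $\mathcal H$, and put

$$\sigma=(F_iE_j\varepsilon)\circ(F_i\tau F_i)\circ(\eta E_jF_i),\qquad \varepsilon_k=\varepsilon\circ(x^kF_i),\qquad \eta_k=(F_ix^k)\circ\eta .$$

The 2-supercategory $\mathfrak U=\mathfrak U(\mathfrak g)$ is obtained by labelling regions with weights and inverting the following maps, where $\lambda$ labels the rightmost region:

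$$\begin{aligned}
\sigma&:E_jF_i\to F_iE_j &&(i\ne j),\\
(\sigma,\varepsilon_0,\dots,\varepsilon_{\lambda_i-1})&:E_iF_i\to F_iE_i\oplus1^{\oplus\lambda_i}&&(\lambda_i\ge0),\\
(\sigma,\eta_0,\dots,\eta_{-\lambda_i-1})&:E_iF_i\oplus1^{\oplus-\lambda_i}\to F_iE_i&&(\lambda_i\le0).
\end{aligned}\tag{2}$$

The proof of Theorem A uses four known results.

**(P)** [KKT, §3; Ro, §3] The morphism spaces of $\mathcal H$ have bases $x_1^{k_1}\cdots x_n^{k_n}\tau_\rho$. Here $\rho$ runs over the permutations compatible with the colours, and $\tau_\rho$ is defined using any reduced expression.

**(BE1)** There are leftward cups $\eta':1\to E_iF_i$ and caps $\varepsilon':F_iE_i\to1$ in $\mathfrak U$, satisfying the zigzag identities up to sign. Their definition in [BE, §2] gives the following relations, where $\doteq$ means equality up to a unit of $\Bbbk$.

- If $\lambda_i>0$, then $\sigma\circ\eta'=0$, and $\varepsilon_k\circ\eta'\doteq\delta_{k,\lambda_i-1}$ for $0\le k<\lambda_i$.
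- If $\lambda_i<0$, then $\varepsilon'\circ\sigma=0$, and $\varepsilon'\circ\eta_k\doteq\delta_{k,-\lambda_i-1}$ for $0\le k<-\lambda_i$.
- If $\lambda_i=0$, then $\varepsilon'\circ\sigma\doteq\varepsilon$.

**(BE2)** The algebra $\mathrm{SYM}$ is the tensor product of one ring of symmetric functions for each $i\in I$ and an exterior algebra with one generator for each odd $i$. Put $N_i=\{1,2,3,\dots\}$ for even $i$, and $N_i=\{1\}\cup\{2,4,6,\dots\}$ for odd $i$. There is a homomorphism $\beta_\lambda:\mathrm{SYM}\to\operatorname{End}(1_\lambda)$ that sends a system of free supercommutative generators to the bubbles

$$\varepsilon_{n+\lambda_i-1}\circ\eta'\quad(\lambda_i>0),\qquad\qquad \varepsilon'\circ\eta_{n-\lambda_i-1}\quad(\lambda_i\le0), \tag{3}$$

for $i\in I$ and $n\in N_i$. Thus $\mathrm{SYM}$ acts in the rightmost region.

**(BE3)** [BE, §8] A *matching* between words $a,b$ pairs the boundary points compatibly with colours and orientations. For each matching, choose a diagram in which there are no loops or self-crossings, no two strands cross twice, and each strand has at most one critical point. Mark one point on each strand. Putting any numbers of dots at the marks gives the *dotted reduced matchings*. They span $\operatorname{Hom}(a1_\lambda,b1_\lambda)$ over $\mathrm{SYM}$.

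The straightening that proves (BE3) is an induction on the number of crossings. It also shows that moving the marks changes the spanning set by a triangular substitution with unit diagonal, when diagrams are ordered first by crossings and then by dots. So it suffices to prove Theorem A with each mark at the initial end of its strand.

## 3. Residue traces

Fix a weight $\mu$, which will label the leftmost region. Let $A$ be the free supercommutative $\Bbbk$-algebra on even generators $a_{i,n}$ ($i\in I$, $n\ge1$) and odd generators $\theta_i$ ($i$ odd). Put $\theta_i=0$ for even $i$. In §§3–4 we extend the scalars of $\mathcal H$ and $\mathcal B$ to $A$.

### 3.1. Expansion at infinity

Let $H_n$ be the sum of the morphism spaces of $\mathcal H$ on $n$ strands, and let $P_n$ be its subalgebra of dots. On $E_iE_j$ put

$$\kappa=\frac{\delta_{ij}}{x_1-x_2}\quad(i\text{ even}),\qquad\qquad \kappa=\delta_{ij}\frac{x_1-x_2}{y_1-y_2}\quad(i\text{ odd}).$$

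The $y_k$ are central in $P_n$, and (1) gives

$$\tau y_1-y_2\tau=y_1\tau-\tau y_2=(y_1-y_2)\kappa\in P_2 .$$

Hence symmetric polynomials in the $y_k$ are central in $H_n$. By (P), $\prod_{k\ne l}(y_k-y_l)$ is not a zero divisor. Inverting it gives algebras $\tilde H_n\supset\tilde P_n$.

The element $\kappa$ satisfies the same dot relations (1) as $\tau$. So dots slide through $\psi=\tau-\kappa$ with the Koszul sign and no correction term. By (P),

$$\tilde H_n=\bigoplus_{\rho\in S_n}\tilde P_n\psi_\rho .$$

The summand indexed by $\rho$ equals $\{h: hy_k=y_{\rho(k)}h\text{ for all }k\}$, so this is an algebra grading by $S_n$. The identity component of $\tau^2=Q_{ij}$ gives

$$\psi^2=G_{ij}(y_1,y_2):=Q_{ij}-\kappa^2 .$$

Thus $G_{ii}$ is $-(y_1-y_2)^{-2}$ for even $i$, and $-(y_1+y_2)(y_1-y_2)^{-2}$ for odd $i$. For all $i,j$, the expansion of $G_{ij}$ in $x_1^{-1}$ starts with a unit of $\Bbbk$ times $x_1^{d_{ij}}$.

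Let $\Pi_k$ be the projection onto the components indexed by $S_k\times S_{n-k}$. Put $D_k=\prod_{a\le k<b}(y_a-y_b)$.

**Lemma 1.** *For $k=1,2$ we have $\Pi_k(H_n)\subset(H_k\otimes H_{n-k})[D_k^{-1}]$.*

*Proof.* The map $\Pi_k$ is a bimodule map over $H_k\otimes H_{n-k}$. By (P), it suffices to treat the nontrivial minimal double coset representatives. First, $\Pi_k(\tau_k)=\kappa_k$. The remaining case is

$$\Pi_2(\tau_2\tau_1\tau_3\tau_2)=\kappa_2\tau_1\tau_3\kappa_2+\psi_2\kappa_1\kappa_3\psi_2 .$$

In the last term, slide $\psi_2$ across and use $\psi_2^2=G(y_2,y_3)$. The only denominators are then powers of $y_2-y_3$, $y_1-y_3$ and $y_2-y_4$. ∎

Apply $\Pi_1$ and expand $D_1^{-1}$ in powers of $x^{-1}$, where $x=x_1$. For objects $X,Y$ of $\mathcal H$, this defines an even map

$$\Phi:\operatorname{Hom}(E_iY,E_iX)\to\operatorname{Hom}(Y,X)((x^{-1})).$$

The variable $x$ supercommutes with the coefficients. The map $\Phi$ is a bimodule map over $A[x]\otimes H_{n-1}$. It satisfies $\Phi(1)=1$ and, on two strands of colour $i$,

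$$\Phi(\tau_1)=\kappa=\sum_{k\ge0}(-1)^{k|i|}x^{-k-1}x_2^k. \tag{4}$$

Let $\operatorname{CT}$ denote the constant term of a Laurent series. For homogeneous $f$ we have

$$\operatorname{CT}(fx)=(-1)^{|i|(|f|+1)}\operatorname{CT}(xf). \tag{5}$$

**Lemma 2.** *For homogeneous $r\in\operatorname{Hom}(E_iY,E_iX)$,*

$$\Phi\big(\tau_1(1_j\otimes r)\tau_1\big)=(-1)^{|i||j||r|}\,G_{ij}(y_1,y_2)\,\big(1_j\otimes\Phi(r)\big)+\kappa\, r\,\kappa .$$

*In the first term on the right, $1_j\otimes-$ is applied to the coefficients. In the second, which occurs only for $i=j$, $r$ is a constant series.*

*Proof.* Substitute $\tau_1=\psi_1+\kappa$. A term containing exactly one $\psi_1$ has no component fixing the first strand. The term containing none gives $\kappa r\kappa$. The components of $\psi_1(1_j\otimes r)\psi_1$ that fix the first strand sum to $\psi_1(1_j\otimes\Pi_1r)\psi_1$. Slide the first $\psi_1$ through $1_j\otimes\Pi_1r$ and use $\psi^2=G_{ij}$. ∎

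### 3.2. Traces as natural transformations

Let $H=\bigoplus_n H_n$. On right $H$-supermodules, let $E_i$ act by induction and $F_i$ by restriction along $h\mapsto1_i\otimes h$. Restriction is right adjoint to induction, so this defines an action of $\mathcal B$.

Every word acts by tensoring with a bimodule. So supernatural transformations between words can be defined and compared on the representable modules $X=\operatorname{Hom}(-,X)$. We have $(F_iE_iX)(Y)=\operatorname{Hom}(E_iY,E_iX)$, and similarly with several $F$'s and $E$'s. A morphism $f$ placed on the $E$'s acts by left multiplication. Its mate on the $F$'s acts by $r\mapsto(-1)^{|f||r|}rf$.

The space $(E_jF_iX)(Y)$ is spanned by tensors $[a,b]$, with $a:E_iZ\to X$ and $b:Y\to E_jZ$ in $\mathcal H$. The definitions give

$$\varepsilon_k[a,b]=(-1)^{k|i||a|}ax_1^kb\quad(i=j),\qquad \sigma[a,b]=(-1)^{|i||j||a|}(1_j\otimes a)\tau_1(1_i\otimes b). \tag{6}$$

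For $e\in\mathbb Z$, the formula $t_e(r)=\operatorname{CT}(x^e\Phi(r))$ defines a supernatural transformation $t_e:F_iE_i\to1$. Any given element is killed by $t_e$ for $e\ll0$. Put $\varepsilon_k=0$ for $k<0$. Then (4) and (6) give

$$t_e\circ(F_ix)=t_{e+1},\qquad t_e\circ\eta_k=\delta_{e,-k},\qquad t_e\circ\sigma=\pm\varepsilon_{e-1}. \tag{7}$$

### 3.3. Leftward caps

Define the homogeneous series

$$O_i(x)=x^{\mu_i+1}(1+\theta_ix^{-1})\Big(1+\sum_{n\ge1}a_{i,n}y^{-n}\Big).$$

Given a word $u$, take an even central variable $z_k$ for each of its letters, and let $j_k$ be the colour of that letter. Set

$$O_i^u(x)=O_i(x)\prod_kG_{ij_k}(y,z_k)^{\pm1}=\sum_{n\ge0}o^u_n\,x^{\lambda_i+1-n}.$$

The exponent is $+1$ for a letter $E$ and $-1$ for a letter $F$. The weight $\lambda=\mu-\operatorname{wt}(u)$ labels the region to the right of $u$. Each $o_n^u$ is a polynomial in the $z_k$ over $A$, and $o^u_0\in\Bbbk^\times$. Since $\theta_i^2=0$ and $x\theta_i=-\theta_ix$, we have

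$$xO_i^u=O_i^u\,(x-2\theta_i). \tag{8}$$

Let $z_k$ act on the $k$-th letter of $u$ by $y$ or $y^*$. Our leftward cap is the locally finite sum

$$T_i^u=\sum_{n\ge0}o_n^u\circ(u\,t_{\lambda_i+1-n}):\ uF_iE_i\to u. \tag{9}$$

In other words, it is given by $r\mapsto\operatorname{CT}(O_i^u\Phi(r))$, followed by substitution for the $z_k$. We also put

$$T^u_{ij}=T_j^u\circ(T_i^{uF_j}E_j):\ uF_jF_iE_iE_j\to u .$$

**Proposition 3.**

(a) *For homogeneous $f:u\to u'$ in $\mathcal B$, we have $f\circ T_i^u=\pm T_i^{u'}\circ(fF_iE_i)$.*

(b) *The transformation $T_i^u\circ(u\sigma)$ comes from $\mathcal B$. So does $(T_i^uY)\circ(uF_ih)\circ(u\eta X)$, for every $h:E_iX\to E_iY$ in $\mathcal H$.*

(c) *Modulo transformations coming from $\mathcal B$,*

$$T_i^{uE_j}\equiv(T_i^uE_j)\circ(uF_i\tau)\circ(u\sigma E_i),\qquad T_i^uF_j\equiv\pm T_i^{uF_j}\circ(u\tau^*E_i)\circ(uF_i\sigma).$$

(d) *Dots and crossings slide over leftward caps:*

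$$T_i^u\circ(ux^*E_i)=\pm T_i^u\circ\big(uF_i(x-2\theta_i)\big),\qquad T^u_{ji}\circ(u\tau^*E_jE_i)=\pm T^u_{ij}\circ(uF_jF_i\tau).$$

*Proof.* (a) It suffices to show that the generators of $\mathcal B$ intertwine the coefficients of $\prod_kG_{ij_k}(y,z_k)^{\pm1}$. This is clear for dots and for crossings of distinct colours. For crossings of equal colours, it holds because symmetric polynomials in $y_1,y_2$ are central. For $\eta$ and $\varepsilon$, the two variables involved act equally, so their factors cancel.

(b) The first claim follows from (7). For the second, $(t_eY)\circ(F_ih)\circ(\eta X)$ is the action of the morphism $t_e(h)$ of $\mathcal H$, which vanishes for $e\ll0$.

(c) Let $r\in\operatorname{Hom}(E_iZ,E_iX)$. By (6), the composite $(t_eE_j)\circ(F_i\tau)\circ(\sigma E_i)$ sends $[r,b]$ to

$$(-1)^{|i||j||r|}\,t_e\big(\tau_1(1_j\otimes r)\tau_1\big)\,b .$$

By Lemma 2 and (4), the factor preceding $b$ equals

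$$\operatorname{CT}\big(x^eG_{ij}(y,y')(1_j\otimes\Phi(r))\big)+\delta_{ij}\sum_{\substack{k,l\ge0\\k+l=e-2}}\pm(-1)^{l|i||r|}\,x'^k\,r\,x'^l. \tag{10}$$

Here $x',y'$ lie on the $j$-strand, and the signs $\pm$ do not depend on $r$. By (6), the last sum is the action of $\sum\pm x^k\circ(\varepsilon_lE_i)$. It is empty for $e<2$. Now sum over $e$ with the coefficients of $O^u_i$. Since $O_i^{uE_j}=O_i^uG_{ij}$, we obtain the first congruence.

For the second, naturality reduces us to the elements $[1,r]$ of $F_iE_iF_j(E_jX)$. On these, $t_eF_j$ gives $1_j\otimes t_e(r)$. The composite $(F_jt_e)\circ(\tau^*E_i)\circ(F_i\sigma)$ gives $(-1)^{|i||j|}$ times (10). The last sum in (10) is now the action of $\sum\pm(x^l)^*\circ(F_i\varepsilon_k)$. Summing with the coefficients of $O_i^{uF_j}=O_i^uG_{ij}^{-1}$ proves the claim.

(d) The first identity follows from (5) and (8). For the second, we keep the $z_k$ as central indeterminates and omit $u$ from the notation.

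For $r\in H_n$, let $r_0$ be the sum of its components fixing both of the first two strands. Applying $\Phi$ twice gives the expansion of $r_0$ in $H_{n-2}((x_2^{-1}))((x_1^{-1}))$. Hence, taking the constant term in both variables,

$$T_{ij}(r)=\operatorname{CT}(\Omega\,G_{ij}^{-1}\,r_0),\qquad\Omega=O_j(x_2)O_i(x_1).$$

Now let $r\in\operatorname{Hom}(E_iE_jY,E_jE_iX)$ be homogeneous. Since $H_2=P_2\oplus\tau P_2$, Lemma 1 gives

$$\Pi_2(r)=r_0+\psi_1q,\qquad q\in(P_2\otimes H_{n-2})[D_2^{-1}].$$

The element $q$ has no pole at $y_1=y_2$. Its expansion therefore lies in $H_{n-2}[[x_1^{-1},x_2^{-1}]][x_1,x_2]$. In this ring the two variables can be interchanged without changing constant terms.

Let $\bar q$ be the result of interchanging them, so that $\psi_1q=(-1)^{|\tau||q|}\bar q\psi_1$. Then

$$(\tau_1r)_0=\kappa r_0+G_{ij}q,\qquad (r\tau_1)_0=r_0\kappa+(-1)^{|\tau||q|}\bar q\,G_{ji}.$$

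Since $|q|=|r|+|\tau|$, we get

$$\begin{aligned}
T_{ij}(\tau_1r)&=\operatorname{CT}(\Omega G_{ii}^{-1}\kappa r_0)+\operatorname{CT}(\Omega q),\\
(-1)^{|\tau||r|}T_{ji}(r\tau_1)&=(-1)^{|\tau||r|}\operatorname{CT}(\Omega G_{ii}^{-1}r_0\kappa)+(-1)^{|\tau|}\operatorname{CT}\big(O_i(x_2)O_j(x_1)\bar q\big).
\end{aligned}$$

The terms containing $\kappa$ occur only for $i=j$. We claim that the second line is $(-1)^{|\tau|+|O_i||O_j|}$ times the first.

For the terms containing $q$, interchange the variables and supercommute the two series. For the terms containing $\kappa$ with $i$ even, the claim holds because $\kappa$ is central in the Laurent series ring.

Finally let $i=j$ be odd. Then $\Omega$ is even, so by (5) the first term of the second line is $-\operatorname{CT}(\kappa\Omega G_{ii}^{-1}r_0)$. By (8),

$$x_k\Omega=(-1)^{|O_i|}\Omega\,(x_k-2\theta_i)\qquad(k=1,2).$$

Subtracting these two equations gives $\kappa\Omega=(-1)^{|O_i|}\Omega\kappa$. This proves the claim. ∎

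## 4. The module generated by the caps

### 4.1. Straightening in $\mathcal B$

A *diagram* in $\mathcal B$ is a composite of the generators $x,\tau,\eta,\varepsilon$, tensored with identities. It is *reduced* if it has no loops or self-crossings and no two strands cross twice. In a reduced diagram, two strands cross exactly when their endpoints interlace.

**Lemma 4.** *Consider diagrams $w\to F_{j_1}\cdots F_{j_k}X$, with $X\in\mathcal H$.*

(a) *There are no loops or self-crossings. A strand with both ends in $w$ has its $E$ to the left of its $F$.*

(b) *Modulo diagrams with fewer crossings, a non-reduced diagram is zero. Two reduced diagrams with the same endpoints, and the same number of dots on each strand, agree up to sign modulo diagrams with fewer crossings.*

*Proof.* Bending the $F$'s of the target down on the left reduces us to $k=0$. Dots slide along strands up to sign and terms with fewer crossings, so we may ignore them.

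Define *combed* diagrams $w\to X$ recursively.

- The empty diagram is combed.
- If $b$ is combed and $h$ is a diagram of $\mathcal H$, then $h\circ(bE_i)$ is combed.
- If $b:w\to XE_i$ is combed, then $(X\varepsilon)\circ(bF_i)$ is combed.

We work up to the interchange and zigzag identities. By induction, combed diagrams are closed under postcomposition with diagrams of $\mathcal H$. They are also closed under precomposition with $ugv$, for $g\in\{\tau,\eta,\varepsilon\}$. Indeed, the recursion reduces this to the case where $v$ is empty. Then one uses interchange for $\tau$ and $\varepsilon$, and a zigzag identity for $\eta$. Since $1_X$ is combed, every diagram can be combed. This proves (a).

For (b), induct on the length of $w$. The case $(X\varepsilon)\circ(bF_i)$ is immediate. Consider $h\circ(bE_i)$. If $h$ is not reduced, braid moves produce a factor $\tau^2$, which lowers the number of crossings. Otherwise braid moves bring $h$ to the form $\tau_a\tau_{a+1}\cdots\tau_{n-1}(h'\otimes1)$, where $a$ is the endpoint of the last strand. Apply induction to $h'\circ b$.

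This procedure either produces a factor $\tau^2$, or ends in a reduced diagram determined by the endpoints. All the moves preserve the number of crossings of each pair of strands. So the first outcome occurs exactly for non-reduced diagrams. ∎

A strand is a *cap* if both its ends are in the source, a *cup* if both are in the target, and otherwise an *$E$-leg* or an *$F$-leg*. We will use the following way of building reduced diagrams without cups.

**Construction (C).** Prescribe disjoint pairs in $w$ as caps, each with its $E$ to the left of its $F$. Choose a cap that encloses no other cap. Move its $E$ to the right using $\tau$ and $\sigma$, and apply $\varepsilon$. Repeat until only legs remain. Then permute the legs by a reduced word in $\tau,\tau^*,\sigma$. Any permutation is available, provided it moves no $E$ from the right of an $F$ to its left.

### 4.2. Closed diagrams

For $\mathbf i=(i_1,\dots,i_l)$, put $W_{\mathbf i}=F_{i_l}\cdots F_{i_1}E_{i_1}\cdots E_{i_l}$. We number both kinds of letters from the middle outwards. Let $c=c_{\mathbf i}:W_{\mathbf i}\to1$ be the composite of $l$ nested leftward caps (9). Proposition 3(a),(d) gives the *sliding rules*

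$$c\circ\tau_k^*=\pm c\circ\tau_k,\qquad c\circ x_k^*=\pm c\circ(x_k-2\theta_{i_k}), \tag{11}$$

with the colours of $c$ chosen to fit.

A *closed diagram* on $w$ is an expression $c_{\mathbf i}\circ b$, where $b:w\to W_{\mathbf i}$ is a diagram of $\mathcal B$. Its *complexity* is the pair $(l,\text{ number of crossings of }b)$. We order complexities lexicographically.

Let $M(w)$ be the $A$-span of the closed diagrams, inside the space of supernatural transformations $w\to1$. Precomposition makes $M$ a right $\mathcal B$-module. In particular, $M(w)$ is a right module over the algebra $P_w$ of supercommuting dots on the $E$-letters of $w$. We write $\approx$ for equality up to sign and closed diagrams of smaller complexity.

A *matching* $p$ of $w$ partitions its letters into pairs $\{E_i,F_i\}$. A pair is *rightward* if its $E$ is to the left of its $F$, and *leftward* otherwise. If $b$ has no cups, then $c$ joins the $k$-th $E$-leg to the $k$-th $F$-leg, so $c\circ b$ determines a matching.

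Call $c\circ b$ *standard* if:

- $b$ is reduced, with no dots and no cups;
- no two $F$-legs cross;
- every pair of joined legs is leftward.

By (C), every matching $p$ has a standard diagram $d_p$. The endpoints of $b$ are determined by $p$. So by Lemma 4, $d_p$ is unique up to $\approx$.

**Lemma 5.** *Any family of elements $m_p\approx d_p$, one for each matching, generates $M(w)$ over $P_w$. If one such family is a basis, then all are.*

*Proof.* We show that, modulo smaller complexity, each closed diagram $c\circ b$ is zero or lies in $d_pP_w$ for some $d_p$ of the same complexity. Generation then follows by induction. It also follows that any two families are related by a triangular matrix with diagonal entries $\pm1$. By Lemma 4 we may assume that $b$ is reduced.

*Suppose $b$ has a cup.* Choose the cup whose $F$-end is nearest the middle, and let $b'$ be obtained by erasing it. Insert $\eta$ in the middle above $b'$, and move its two ends outwards to their positions. The result is reduced. By Lemma 4 it can replace $b$, with the dots of the cup at its $E$-end.

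Slide the new crossings of $F$'s over $c$, using (11). Above $b'$ we now have $\eta$, then a morphism of $\mathcal H$ on the $E$'s, then $c$. Proposition 3(b) removes the innermost leftward cap, so $l$ decreases.

*Suppose $b$ has no cups.* By dot sliding and (11), we can move all dots to the $E$-letters of $w$. So we may assume there are no dots. By (C) and Lemma 4, we can place all crossings between legs of the same kind at the top. Slide those between $F$-legs over $c$. Either the complexity drops, or we reach

$$c\circ(1\otimes\tau_\rho)\circ b_0,$$

where no two legs of the same kind cross in $b_0$. Here the $a$-th $E$-leg of $b_0$ is joined to the $\rho(a)$-th $F$-leg. If all these pairs are leftward, the diagram is standard.

Otherwise take the least $a$ whose pair is rightward, and put $k=\rho(a)$. There is no $a'<a$ with $\rho(a')<k$, since that pair would also be rightward. Hence $\rho=s_{k-1}\cdots s_1\rho'$, with lengths adding and $\rho'(a)=1$. Slide the first $k-1$ factors back to the $F$-side.

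We obtain $c\circ b_1$, where $b_1$ is reduced and its two innermost legs cross. By (C) and Lemma 4, we may assume that $b_1$ ends with $\sigma$ on these two legs. Proposition 3(b) again decreases $l$. ∎

**Lemma 6.** *Let $w=uF_iE_jv$ and $w'=uE_jF_iv$.*

(a) *If a matching $p$ of $w$ does not pair the two displayed letters, then $d_p\circ(u\sigma v)$ is standard for the corresponding matching of $w'$.*

(b) *If $i=j$ and $p$ is a matching of $uv$, then $d_p\circ(u\varepsilon v)$ is standard.*

(c) *If $i=j$ and $p$ is a matching of $uv$, then $d_p$ can be chosen so that $d_p\circ(T_i^uv)$ lies in $M(w)$ and is $\approx d_{p^+}$. Here $p^+$ is $p$ together with the displayed pair.*

*Proof.* (a) The strand at $F_i$ has its other end in $u$ or among the $F$'s of the target. The strand at $E_j$ has its other end in $v$ or among the $E$'s of the target. These endpoints do not interlace, so adding $\sigma$ keeps the diagram reduced. The other conditions are unchanged.

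(b) This is immediate.

(c) Below, $F',F'',F'''$ denote words in the $F$'s, and similarly for $E$. Use (C) separately on $u$ and $v$ to remove their internal caps and sort the remaining letters, keeping the order of letters of the same kind. This gives diagrams $u\to F'E'$ and $v\to F''E''$. Use (C) again to remove the remaining caps, by a diagram $b_1:E'F''\to F'''E'''$. Finally permute the letters of $E'''E''$ and apply $c$. The result is a standard diagram $d_p$, with $l$ leftward caps, say.

Now move the extra cap $T_i^u$ in four steps.

1. Move it upwards to the gap $F'E'\,|\,F''E''$, using Proposition 3(a) and interchange.
2. Move it leftwards across $E'$, using Proposition 3(c).
3. Move it upwards past $b_1$, using interchange.
4. Move it rightwards across $F'''$, using Proposition 3(c), and then upwards past the final permutation.

It is now the innermost of $l+1$ nested caps. All error terms are closed diagrams with only $l$ leftward caps, so they have smaller complexity.

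In the main term, each of the two new legs crosses each strand of $E'$ and of $F'''$ once, and crosses nothing else. So the underlying diagram is reduced. Its only crossings between $F$-legs are those of the new $F$-leg with $F'''$.

Bring these crossings to the top by Lemma 4, and slide them over $c$. The new $E$-leg then also crosses the partners of the legs in $F'''$. These pairs are leftward and have their $F$-ends in $v$, so the partners start in $v$. The new $E$-leg has therefore not crossed them before. The resulting diagram is standard. ∎

### 4.3. The inversion relations

**Theorem 7.** *For each word $w$, the $d_p$ form a $P_w$-basis of $M(w)$. For all words $u,v$, each map (2) with $\lambda=\mu-\operatorname{wt}(u)$, placed between $u$ and $v$, acts invertibly on $M$.*

*Proof.* We induct on the length of $w$, and then on the number of pairs of letters with an $F$ to the left of an $E$.

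Suppose there are no such pairs. If $w$ has no matchings, then $M(w)=0$ by Lemma 5. Otherwise adjunction identifies the products of the $d_p$ and the monomials of $P_w$ with a basis of a morphism space of $\mathcal H$. The action of $\mathcal H$ is faithful, as one sees by evaluating on the empty word. So the $d_p$ form a basis. In particular $M(1)=A$.

Now let $w=uF_iE_jv$ and $w'=uE_jF_iv$. By induction, the basis statement holds for $w'$ and $uv$. We prove it for $w$, and at the same time prove invertibility at the displayed position. We omit $u$ and $v$ when writing morphisms.

If $i\ne j$, Lemma 6(a) shows that $\sigma$ sends the spanning set of $M(w)$ to a basis of $M(w')$, up to signs. Both statements follow. So assume $i=j$.

Let $C$ be the free $P_w$-module on the matchings that do not pair the displayed letters. Let $K=\bigoplus_{k\ge0}M(uv)$. By Lemmas 5 and 6(c), there is a surjection

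$$C\oplus K\twoheadrightarrow M(w),\qquad p\mapsto d_p,\qquad (m_k)\mapsto\sum_km_k\circ T_i^u\circ(F_ix^k). \tag{12}$$

By Lemma 6(b) and the basis of $M(w')$, the sum

$$J=\bigoplus_{k\ge0}M(uv)\circ\varepsilon_k\ \subset M(w')$$

is direct. It is the $P_{w'}$-span of the basis elements that pair the displayed letters.

Dots commute with $\sigma$ up to sign and a multiple of $\eta\circ\varepsilon$. These corrections land in $J$. Hence, by Lemma 6(a),

$$\sigma\text{ induces an isomorphism } C\to M(w')/J. \tag{13}$$

It remains to consider $K$. Put $o_n^u=0$ for $n<0$. By (7) and (9), the image of $(m_k)$ under (12) is

$$\sum_{e\in\mathbb Z}m^{(e)}\circ t_e,\qquad m^{(e)}=\sum_km_k\circ o^u_{k+\lambda_i+1-e}\in M(uv).$$

Since $o_0^u$ is a unit, the map $(m_k)_{k\ge0}\mapsto(m^{(e)})_{e>\lambda_i}$ is a triangular bijection of finitely supported sequences. By (7), precomposition with $\sigma$ gives

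$$\sum_{e\ge1}\pm m^{(e)}\circ\varepsilon_{e-1}\in J,$$

and precomposition with $\eta_k$ gives $m^{(-k)}$.

If $\lambda_i\le0$, the maps $\sigma,\eta_0,\dots,\eta_{-\lambda_i-1}$ record exactly the $m^{(e)}$ with $e>\lambda_i$. So they give an isomorphism $K\to J\oplus M(uv)^{\oplus-\lambda_i}$.

If $\lambda_i\ge0$, then $\sigma$ gives an isomorphism from $K$ to $J/\bigoplus_{k<\lambda_i}M(uv)\circ\varepsilon_k$. So $\sigma,\varepsilon_0,\dots,\varepsilon_{\lambda_i-1}$ give an isomorphism $K\oplus M(uv)^{\oplus\lambda_i}\to J$.

In both cases, combine this with (13). The composite of the surjection (12), extended by the identity on any extra summands, with the action of (2) is an isomorphism. Hence (12) is an isomorphism, and so is the action of (2). The displayed position was arbitrary, so the proof is complete. ∎

## 5. Proof of Theorem A

**Step 1: $M$ is a module for $\mathfrak U$.** The supercategory $\mathcal Hom_{\mathfrak U}(\mu,\mu)$ is generated by the generators of $\mathcal B$ and the entries of the inverses of (2), placed between arbitrary words. Its relations are the defining relations of $\mathfrak U$, placed likewise, together with the super interchange relations.

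By Theorem 7, the new generators can act on $M$ as the entries of the inverse operators. The interchange relations for an inverse follow from those for the original matrix, by multiplying on both sides by the inverse. Doing this twice handles the interchange of two inverses. So $M$ is a right module over $\mathcal Hom_{\mathfrak U}(\mu,\mu)$, and this action commutes with left multiplication by $A$.

Acting on $1\in M(1)=A$ gives a morphism of right modules

$$\Theta_w:\operatorname{Hom}_{\mathfrak U}(w1_\mu,1_\mu)\to M(w),\qquad f\mapsto1\cdot f .$$

The map $\Theta_1$ is an algebra homomorphism, and $\Theta_w(g\circ f)=\Theta_1(g)\Theta_w(f)$ for $g\in\operatorname{End}(1_\mu)$.

**Step 2: $\Theta_1\beta_\mu:\mathrm{SYM}\to A$ is an isomorphism.** Fix $i$. Take $u$ empty, and write $T=T_i^u$ and $o_n=o_n^u$. For even $i$ we have $o_n=a_{i,n}$. For odd $i$ we have

$$o_1=\pm\theta_i,\qquad o_{2n}=a_{i,n},\qquad o_{2n+1}=\pm\theta_ia_{i,n}\qquad(n\ge1).$$

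Let $B_n\in A$ be the image of the $n$-th bubble (3).

Suppose $\mu_i\le0$. By (7), $T$ satisfies the equations listed for $\varepsilon'$ in (BE1). By Theorem 7, those equations determine an element of $M(F_iE_i)$ up to a unit. Hence $\Theta(\varepsilon')\doteq T$, and

$$B_n\doteq T\circ\eta_{n-\mu_i-1}=o_n .$$

Suppose $\mu_i>0$. For $n\ge1$, (7) gives

$$T\circ(F_ix^{n-1})\circ\sigma=\sum_{e\ge0}\pm o_e\,\varepsilon_{n-e+\mu_i-1}.$$

Act on this by $\eta'$ and use (BE1). We obtain $\sum_{e=0}^n\pm o_eB_{n-e}=0$, where $B_0\in\Bbbk^\times$.

In both cases, $B_n$ is a unit times $o_n$, plus a polynomial in $o_1,\dots,o_{n-1}$. So the $B_n$, for $i\in I$ and $n\in N_i$, freely generate $A$. The claim follows from (BE2).

**Step 3: every $\Theta_w$ is an isomorphism.** Suppose first that all the $E$'s of $w$ precede all its $F$'s. The reduced matchings can then be drawn using upward crossings and nested rightward caps. By Theorem 7, $\Theta_w$ sends the spanning set (BE3) to an $A$-basis of $M(w)$. By Step 2, it is an isomorphism.

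The maps $\Theta$ commute with the isomorphisms (2). So the general case follows by the induction used in Theorem 7.

Identify $\mathrm{SYM}$ with $A$. We have shown that $\operatorname{Hom}_{\mathfrak U}(w1_\mu,1_\mu)$ is a free $P_w$-module whose rank is the number $N$ of matchings of $w$.

**Step 4: arbitrary boundary words.** Bend the target $b$ down on the left, using the two adjunctions. This identifies $\operatorname{Hom}(a1_\mu,b1_\mu)$ with $\operatorname{Hom}(w1_\mu,1_\mu)$, where $w=b^\vee a$. The identification respects the action of $\mathrm{SYM}$ up to Koszul signs.

The initial ends of the strands become the $E$-letters of $w$. Thus (BE3) says that the $N$ undotted reduced matchings generate a free $P_w$-module of rank $N$.

The ring $P_w$ is a directed union of subrings that are finite modules over finitely generated commutative rings. These subrings are Noetherian. Hence a square matrix over $P_w$ with a one-sided inverse is invertible, and the $N$ generators form a $P_w$-basis. Their products with the monomials in the dots therefore form a $\mathrm{SYM}$-basis. Since $\mu$ was arbitrary, Theorem A follows. ∎

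## 6. Proof of Theorem B

Put $\mathbb L=\mathbb Q(q)[\pi]/(\pi^2-1)$. The $\mathbb L$-algebra $\dot U=\dot U_{q,\pi}(\mathfrak g)$ is spanned by the monomials $f_{\mathbf j}e_{\mathbf i}1_\lambda$, and both the $e$'s and the $f$'s satisfy quantum Serre relations. The map $\gamma$ sends $f_{\mathbf j}e_{\mathbf i}1_\lambda$ to $[F_{\mathbf j}E_{\mathbf i}1_\lambda]$. Surjectivity is proved in [BE], so it suffices to prove injectivity over $\mathbb L$.

For a graded supercategory, write $K(-)$ for the Grothendieck group of its additive Karoubi envelope, with degree and parity shifts, extended to $\mathbb L$. In this section $\mathcal H$ is taken over $\Bbbk$.

We use the theorem of Kang, Kashiwara and Oh [KKO, Introduction, (b)], which extends the even case of Khovanov–Lauda. It says that $K(\mathcal H)$ is generated by the $[E_i]$, subject only to the quantum Serre relations. It does not assume bar-consistency. Taking mates gives the same statement for the category $\mathcal H^*$ of downward diagrams.

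Fix $\lambda$. Let $\mathcal C$ be the supercategory of 1-morphisms of $\mathfrak U$ with source $\lambda$, modulo the positive-degree part of $\mathrm{SYM}$. Its morphism spaces are finite-dimensional in each degree, so its Karoubi envelope is Krull–Schmidt. Let $\mathcal C_n$ be the full subcategory on the words $F_{\mathbf j}E_{\mathbf i}$ of length at most $n$. Then $K(\mathcal C_n)\to K(\mathcal C)$ is injective.

**Claim.** *The quotient of $\mathcal C_n$ by the morphisms factoring through $\mathcal C_{n-1}$ is the length $n$ part of $\mathcal H^*\otimes\mathcal H$.*

By Theorem A, $\mathcal H^*\otimes\mathcal H$ embeds in $\mathcal C$. The other basis diagrams between words of length $n$ contain a cap, and can be chosen to factor through $\mathcal C_{n-1}$. It remains to show that no nonzero morphism of $\mathcal H^*\otimes\mathcal H$ is a sum of morphisms factoring through shorter words.

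On each word consider the endomorphisms

$$p_{i,k}=\sum_{\text{letters }E_i}y^k-\sum_{\text{letters }F_i}(y^*)^k .$$

They commute with $x,\tau,\eta,\varepsilon$. Hence they commute with the inverses of (2), and so with all 2-morphisms.

On a word of length $n$, some $n$ of the $p_{i,k}$ are algebraically independent. This follows from the Jacobian criterion, using distinct exponents that are nonzero in $\Bbbk$. On every shorter word, these $n$ elements are algebraically dependent. So a sum of morphisms factoring through shorter words is killed by a nonzero polynomial in the $n$ variables $y,y^*$ of its source. By (P), $\mathcal H^*\otimes\mathcal H$ has no such torsion. This proves the claim.

Next, the map $K(\mathcal H^*)\otimes_{\mathbb L}K(\mathcal H)\to K(\mathcal H^*\otimes\mathcal H)$ is injective, as one sees by pairing projectives with tensor products of simple supermodules. Together with the claim, this shows that the Serre relations of $\dot U$ hold in $K(\mathcal H)$ and $K(\mathcal H^*)$. There is only one relation, up to scalar, in each Serre weight. So they agree with the relations of [KKO].

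Now suppose $0\ne z\in\dot U1_\lambda$ and $\gamma(z)=0$. Write $z$ as a combination of monomials $f_{\mathbf j}e_{\mathbf i}1_\lambda$ of length at most $n$, with $n$ minimal. Its class vanishes in $K(\mathcal C_n)$. By the claim, its length $n$ part vanishes in $K(\mathcal H^*)\otimes K(\mathcal H)$. By [KKO], that part is a consequence of the Serre relations, so it vanishes in $\dot U$. This contradicts the choice of $n$. ∎

**Remark.** Sections 3 and 4 use only (1), the braid relation modulo dots, (P), and the invertibility of the leading coefficient of $G_{ij}$. They therefore apply unchanged to one even colour with $\tau^2=1$, where $G=1-(x_1-x_2)^{-2}$ and $d_{ii}=0$. This is the setting of the degenerate Heisenberg categories [BSW]. The case $\mu_i=0$ is the affine oriented Brauer category of [BCNR, Al].
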